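\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\hg}{\mathfrak{h}} \nc{\ngo}{\mathfrak{n}} \nc{\mg}{\mathfrak{m}}
\nc{\ug}{\mathfrak{u}} \nc{\zg}{\mathfrak{z}}
\nc{\RR}{\mathbb{R}} \nc{\lca}{\mathcal{L}} \nc{\vp}{\varphi}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\lb}{[\cdot,\cdot]} \nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\wt}{\widetilde}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\End}{\operatorname{End}} \nc{\Der}{\operatorname{Der}}
\nc{\Ker}{\operatorname{Ker}} \nc{\tr}{\operatorname{tr}}
\nc{\Ricci}{\operatorname{Ric}} \nc{\ricci}{\operatorname{Rc}}
\nc{\mm}{\mathrm{M}} \nc{\spa}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
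\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Homogeneous Ricci solitons via filtrations]{An elementary proof of the structure theorem for homogeneous Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafuente and Lauret showed that a simply connected homogeneous expanding Ricci soliton decomposes as $U/K\times N$, where $U$ is reductive, $N$ is a nilsoliton, and the action of $U$ on $N$ is tied to the metric by explicit equations. Their proof rests on the moment map stratification of the variety of Lie algebras. We prove the full theorem, converse included, from linear algebra and textbook Lie theory. The stratification is replaced by a least squares problem: among the filtrations of a Lie algebra, take the one whose weights are closest to $(1,\dots,1)$.
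\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Alekseevskii's conjecture \cite[7.57]{Bss}, now a theorem of B\"ohm and Lafuente \cite{BL3}, says that the only manifolds carrying a homogeneous Einstein metric of negative scalar curvature are the Euclidean spaces. One ingredient of their proof is a structure theorem of Lafuente and Lauret \cite{LL}, which extends the results of \cite{Hbr,standard,solvsolitons} beyond solvmanifolds. It applies to all homogeneous {\it expanding Ricci solitons}, that is, homogeneous metrics with $\ricci(g)=cg+\lca_Xg$ for a constant $c<0$ and a vector field $X$.

The purpose of this paper is to give a short and elementary proof of that theorem, which reads as follows (see Theorem \ref{main} for the detailed version). We write $S(A):=\unm(A+A^t)$.

\begin{theorem}\label{intro-thm}\cite[Theorem 1.1]{LL}
Let $(M,g)$ be a simply connected homogeneous manifold with $\ricci(g)=cg+\lca_Xg$, $c<0$. Then $M$ has an almost-effective presentation $G/K$, with a reductive decomposition $\ggo=\kg\oplus\pg$, such that:
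\begin{itemize}
\item There is an orthogonal decomposition $\pg=\hg\oplus\ngo$ in which $\ngo$ is a nilpotent ideal of $\ggo$ and $\ug:=\kg\oplus\hg$ is a reductive subalgebra.

\item The corresponding connected subgroups satisfy $G\simeq U\ltimes N$, and $M$ is diffeomorphic to $U/K\times N$.

\item The metric induced on $N$ is a nilsoliton: $\Ricci_N=cI+D_1$, with $D_1\in\Der(\ngo)$.

\item The metric induced on $U/K$ has Ricci operator $\Ricci_{U/K}=cI+C_\hg$, where $C_\hg$ is symmetric and $\la C_\hg Y,Y\ra=\tr S(\ad Y|_\ngo)^2$ for $Y\in\hg$.

\item $\sum[\ad Y_i|_\ngo,(\ad Y_i|_\ngo)^t]=0$ for every orthonormal basis $\{Y_i\}$ of $\hg$. As a consequence, $(\ad Y|_\ngo)^t\in\Der(\ngo)$ for all $Y\in\ug$.
\end{itemize}
Conversely, a simply connected homogeneous space with these properties is an expanding Ricci soliton, and $\Ricci=cI+S(D_\pg)$ for the derivation
$$
D=\left[\begin{smallmatrix}0&0\\0&D_\pg\end{smallmatrix}\right]
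=-\ad H+\left[\begin{smallmatrix}0&&\\&0&\\&&D_1\end{smallmatrix}\right]
$$
of $\ggo$. Here $H\in\pg$ is given by $\la H,Y\ra=\tr\ad Y$ for all $Y\in\pg$.
\end{theorem}

The hard input in \cite{LL} is geometric invariant theory. The bracket of the nilradical, if nonzero, lies in a stratum $\mathcal{S}_\beta$ of the real Kirwan--Ness stratification, and five properties of $\beta$ are quoted and used (see \cite[Theorem 7.1]{LL}). The closest later work is \cite{BL1}, where the stratum of the whole of $\ggo$ yields a curvature estimate whose equality case characterizes expanding solitons. The stratification is needed there as well, and a self-contained analytic proof of it is given in \cite{BL2}. Both \cite{BL3} and the recent second proof of the conjecture \cite{MW} also depend on $\beta$. We know of no earlier proof of Theorem \ref{intro-thm} that avoids this theory, even for Einstein solvmanifolds.

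Our proof goes as follows. Among all bases $\{e_i\}$ of $\ggo$ and weights $a_i\in\RR$ such that $[e_i,e_j]$ only involves vectors of weight at least $a_i+a_j$, we minimize $\sum(a_i-1)^2$. In Section \ref{filt} we show, in about a page, that the minimizer defines a symmetric operator $E\geq0$ with
$$
\tr E^2=\tr E,\qquad \tr EA=\tr A\quad\forall A\in\Der(\ggo).
$$
Section \ref{pre} collects curvature formulas. In Section \ref{struct} we complete a square and find that, on a soliton, $E$ is a derivation. Its kernel is $\ug$ and its image is $\ngo$. Theorem \ref{intro-thm} is deduced in Section \ref{global}.

No strata, semistability, gradient flow or critical points of the moment map are involved. The argument also needs less information than the original one. The inequality between $\|\beta\|$ and the norm of the moment map is not used. The strict positivity of $\beta+\|\beta\|^2I$ on the nilradical is replaced by $E\geq0$, which follows by truncating the weights at zero. Abelian nilradicals need no separate treatment.

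\begin{remark}
Several ideas below are borrowed. The operator $E$ plays the role of $I+\beta/\|\beta\|^2$, and the properties we prove for it are known for that operator \cite{standard,LL,BL1}. Its second trace identity is the one defining Nikolayevsky's pre-Einstein derivation \cite{Nkl}. Choosing an optimal filtration, and proving uniqueness by convexity in a common basis, is Kempf's idea \cite{Kmp}, and Kempf filtrations of Lie algebras are studied in \cite{Jns}. Testing the curvature against such an operator is due to Lauret \cite{standard}, and working on all of $\ggo$ follows \cite{BL1}. The formulas in Section \ref{pre} and the computation for the converse are essentially those of \cite{LL}; they are proved again here. Our contribution is the direct construction of $E$ and the shorter path from $E$ to the theorem.
\end{remark}

\section{Filtrations of Lie algebras}\label{filt}

In this section $\ggo$ is any real Lie algebra of dimension $n$. A basis $\{e_i\}$ of $\ggo$ and a vector of {\it weights} $a\in\RR^n$ define a {\it filtration}
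$$
\ggo^s:=\spa\{e_i:a_i\geq s\},\qquad s\in\RR,
$$
to which the basis is said to be {\it adapted}. The dimensions of the $\ggo^s$ determine the weights up to order, so the {\it energy} $\sum(a_i-1)^2$ depends only on the filtration. We speak of a {\it Lie filtration} if $[\ggo^s,\ggo^t]\subset\ggo^{s+t}$ for all $s,t$. In any adapted basis, with $[e_i,e_j]=\sum c_{ij}^ke_k$, this means that
\begin{equation}\label{cone}
a_k\geq a_i+a_j\qquad\mbox{whenever}\quad c_{ij}^k\ne0.
\end{equation}

Any two filtrations have a common adapted basis, by Gaussian elimination. Indeed, order respective adapted bases $\{e_i\}$ and $\{f_j\}$ by decreasing weight. Subtracting from $f_j$ a combination of $f_1,\dots,f_{j-1}$ does not change the second filtration, and in this way we can arrange that the last nonzero $e$-coordinates of $f_1,\dots,f_n$ occur in pairwise different positions. Each $\spa\{e_1,\dots,e_r\}$ is then spanned by $r$ of the $f_j$.

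\begin{lemma}\label{least}
There is exactly one Lie filtration of least energy. It is invariant under all derivations of $\ggo$, and its weights are nonnegative.
\end{lemma}

\begin{proof}
For a fixed basis, \eqref{cone} defines a nonempty closed convex cone in $\RR^n$, which has a unique point closest to $(1,\dots,1)$. The cone depends only on which $c_{ij}^k$ vanish. Hence only finitely many cones occur, and the least energy is attained. Two minimizing filtrations, written in a common adapted basis, give closest points of the same cone, so they coincide.

By uniqueness, the minimizer is preserved by all automorphisms, and hence by all derivations. In particular each $\ggo^s$ is an ideal, so that
$$
a_k\geq\max\{a_i,\,a_j,\,a_i+a_j\}\qquad\mbox{whenever}\quad c_{ij}^k\ne0.
$$
The weights $\max\{a_i,0\}$ therefore satisfy \eqref{cone} too. If some $a_i$ were negative, they would have smaller energy.
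\end{proof}

Now fix an inner product on $\ggo$. A symmetric operator $E$ defines a filtration by means of an orthonormal eigenbasis weighted by the eigenvalues. By Gram--Schmidt, every filtration arises in this way.

\begin{definition}
A symmetric operator $E$ on $\ggo$ is {\it admissible} if $E\geq0$ and the filtration it defines is a Lie filtration.
\end{definition}

The image of an admissible operator is a nilpotent ideal. Indeed, it equals $\ggo^\epsilon$ for small $\epsilon>0$, we have $\ggo=\ggo^0$, and brackets of $r$ elements of $\ggo^\epsilon$ lie in $\ggo^{r\epsilon}$, which vanishes for large $r$.

\begin{proposition}\label{E}
There exists an admissible operator $E$ such that
$$
\tr E^2=\tr E,\qquad\mbox{and}\qquad\tr EA=\tr A\quad\forall A\in\Der(\ggo).
$$
\end{proposition}

\begin{proof}
Let $E$ be the symmetric operator defining the filtration of Lemma \ref{least}, with weights $a$. Since $ta$ satisfies \eqref{cone} for all $t>0$, its energy is critical at $t=1$. This gives $\sum a_i^2=\sum a_i$, which is the first identity.

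Given $A\in\Der(\ggo)$, write $\ggo=\bigoplus_{r\in\RR}V_r$, where the complexification of $V_r$ is the sum of the generalized eigenspaces of $A$ for the eigenvalues with real part $r$. Then $[V_r,V_{r'}]\subset V_{r+r'}$. Each $\ggo^s$ is $A$-invariant, so it is the sum of its intersections with the $V_r$. We can thus choose an adapted basis, not necessarily orthonormal, with $e_i\in V_{b_i}$ for some $b\in\RR^n$. In this basis $b_k=b_i+b_j$ whenever $c_{ij}^k\ne0$, so $a+tb$ satisfies \eqref{cone} for every $t\in\RR$. Its energy is critical at $t=0$, that is,
$$
\sum a_ib_i=\sum b_i=\tr A.
$$
Finally, let $P_s$ be the orthogonal projection onto $\ggo^s$. Then $E=\int_0^\infty P_s\,ds$ and $\tr P_sA=\tr A|_{\ggo^s}=\sum_{a_i\geq s}b_i$. Integrating over $s>0$ gives $\tr EA=\sum a_ib_i$.
\end{proof}

\section{Ricci curvature of homogeneous spaces}\label{pre}

In this section we fix notation and draw some consequences from the formula for the Ricci operator. Homogeneous spaces $(G/K,g)$ are assumed to be connected and almost-effective.

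Given a reductive decomposition $\ggo=\kg\oplus\pg$, the metric is an $\Ad(K)$-invariant inner product $\ip$ on $\pg\equiv T_oG/K$, which we extend to $\ggo$ with $\kg\perp\pg$. We denote by $\lb_\pg$ the $\pg$-component of the bracket on $\pg\times\pg$, and by $A_\pg\in\End(\pg)$ the $\pg$-component of $A|_\pg$, for $A\in\End(\ggo)$. The Killing form $B$ of $\ggo$ is negative definite on $\kg$, because the isotropy representation of $\kg$ is faithful and skew-symmetric. So there is a unique reductive decomposition with $B(\kg,\pg)=0$, which we call {\it canonical}. Nilpotent ideals lie in the kernel of $B$, and hence in the canonical $\pg$.

Let $\mu$ be a skew-symmetric product on a Euclidean space $V$ with orthonormal basis $\{e_i\}$. Define a symmetric operator $\mm_\mu$ by
\begin{equation}\label{defM}
\la\mm_\mu X,X\ra=-\unm\sum_i\|\mu(X,e_i)\|^2+\unc\sum_{i,j}\la\mu(e_i,e_j),X\ra^2.
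\end{equation}
The Lie algebra $\End(V)$ acts on products by $\pi(T)\mu:=T\mu(\cdot,\cdot)-\mu(T\cdot,\cdot)-\mu(\cdot,T\cdot)$, so that $\pi(T)\mu=0$ means $T\in\Der(\mu)$. For the inner product $\la\mu,\lambda\ra:=\sum_{i,j}\la\mu(e_i,e_j),\lambda(e_i,e_j)\ra$ we have $\pi(T)^t=\pi(T^t)$ and
\begin{equation}\label{moment}
4\tr\mm_\mu T=\la\pi(T)\mu,\mu\ra,\qquad\forall T\in\End(V).
\end{equation}
Indeed, this is \eqref{defM} for $T=\la\cdot,X\ra X$, and both sides vanish if $T$ is skew-symmetric. Applying \eqref{moment} to a commutator gives
\begin{equation}\label{comm}
4\tr\mm_\mu[T,C]=\la\pi(C)\mu,\pi(T^t)\mu\ra,\qquad\forall T\in\Der(\mu),\quad C\in\End(V).
\end{equation}

According to \cite[7.38]{Bss}, for any reductive decomposition,
\begin{equation}\label{ricci}
\Ricci=\Ricci^*-S((\ad H)_\pg),\qquad\mbox{where}\quad\Ricci^*:=\mm_{\lb_\pg}-\unm B_\pg.
\end{equation}
Here $B_\pg\in\End(\pg)$ and $H\in\pg$ are defined by $\la B_\pg X,Y\ra=B(X,Y)$ and $\la H,X\ra=\tr\ad X$ for $X,Y\in\pg$. Both $\Ricci^*$ and $H$ are $\Ad(K)$-invariant; in particular, $[\kg,H]=0$. For a nilpotent metric Lie algebra with bracket $\mu$, the formula reduces to $\Ricci=\mm_\mu$.

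The operator $\Ricci^*$ was introduced by Heber \cite{Hbr}. We shall pair it with operators of two kinds.

\begin{lemma}\label{test}
Let $\ggo=\kg\oplus\pg$ be the canonical decomposition.
\begin{itemize}
\item[(i)] If $A\in\Der(\ggo)$ and $A\kg\subset\kg$, then $A\pg\subset\pg$, $\tr A=\tr A_\pg$ and $\tr\Ricci^*A_\pg=0$.

\item[(ii)] If $E$ is admissible, then $E\ggo\subset\pg$, $E\kg=0$ and $\tr\Ricci^*E_\pg\geq0$. In case of equality, $E_\pg\in\Der(\lb_\pg)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Derivations are skew-symmetric with respect to $B$. Hence $A\pg\subset\pg$ and $\tr B_\pg A_\pg=0$, and also $\tr A|_\kg=0$ since $B$ is definite on $\kg$. As $A$ preserves both summands, $A_\pg\in\Der(\lb_\pg)$, and so $\tr\mm_{\lb_\pg}A_\pg=0$ by \eqref{moment}.

(ii) Being a nilpotent ideal, $E\ggo$ lies in $\Ker B\subset\pg$. Thus $B_\pg E_\pg=0$, and $E\kg=0$ by symmetry. If $\{e_i\}$ is an orthonormal basis of $\pg$ with $Ee_i=a_ie_i$, then \eqref{moment} gives
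$$
4\tr\Ricci^*E_\pg=\sum_{i,j,k}(a_k-a_i-a_j)\la[e_i,e_j],e_k\ra^2.
$$
Every term is nonnegative by \eqref{cone}, and they all vanish only if $E_\pg\in\Der(\lb_\pg)$.
\end{proof}

We also need the blocks of $\Ricci^*$ on a semidirect product (compare \cite[Lemma 4.4]{LL}). Take any reductive decomposition, and suppose that $\pg=\hg\oplus\mg$ orthogonally, where $\mg$ is a nilpotent ideal and $\ug=\kg\oplus\hg$ is a subalgebra. Let $\mu$ be the bracket of $\mg$ and $\{Y_i\}$ an orthonormal basis of $\hg$, and set
$$
\theta(Y):=\ad Y|_\mg\quad(Y\in\ug),\qquad\theta_i:=\theta(Y_i),\qquad Q:=\unm\sum[\theta_i,\theta_i^t].
$$
We write $\Ricci_\mg=\mm_\mu$, and let $\Ricci_\ug$ and $\Ricci^*_\ug$ be the operators \eqref{ricci} for $\ug=\kg\oplus\hg$. If $\ug$ is reductive, then it is unimodular and $\Ricci_\ug=\Ricci_\ug^*$.

\begin{lemma}\label{blocks}
For all $Y\in\hg$ and $X\in\mg$,
\begin{align}
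\la\Ricci^*Y,Y\ra&=\la\Ricci^*_\ug Y,Y\ra-\tr S(\theta(Y))^2,\label{hh}\\
\la\Ricci^*X,X\ra&=\la(\Ricci_\mg+Q)X,X\ra,\label{mm}\\
\la\Ricci^*Y,X\ra&=-\unm\tr\big(\theta(Y)^t\ad X|_\mg\big).\label{hm}
\end{align}
Moreover,
\begin{equation}\label{RQ}
\tr\Ricci_\mg Q=\tfrac18\sum\|\pi(\theta_i^t)\mu\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{defM} with a basis of $\pg$ made of orthonormal bases of $\hg$ and $\mg$. Compared with $\la\Ricci_\ug^*Y,Y\ra$, the first sum in \eqref{defM} contributes the extra term $-\unm\tr\theta(Y)^t\theta(Y)$, and the Killing form contributes $-\unm\tr\theta(Y)^2$. This gives \eqref{hh}.

Next, $B(X,\cdot)=0$, and the terms of \eqref{defM} for $X$ that involve some $Y_i$ add up to $-\unm\sum\|\theta_iX\|^2+\unm\sum\|\theta_i^tX\|^2=\la QX,X\ra$. This gives \eqref{mm}.

For \eqref{hm} we polarize \eqref{defM}. The second sum vanishes, because the $\pg$-bracket of two basis vectors lies either in $\hg$ or in $\mg$. In the first sum only the basis of $\mg$ contributes, since $[Y,Y_i]_\pg\perp[X,Y_i]$.

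Finally, \eqref{RQ} follows from \eqref{comm} with $T=\theta_i$ and $C=\theta_i^t$.
\end{proof}

\section{Algebraic structure of expanding solitons}\label{struct}

We prove in this section the Lie algebra version of the structure theorem. Following \cite{Jbl}, $(G/K,g)$ is called a {\it semi-algebraic soliton} if the Ricci flow starting at $g$ has the form $c_t\vp_t^*g$, with $c_0=1$ and $\vp_0=\mathrm{id}$, where the diffeomorphisms $\vp_t$ come from a smooth family of automorphisms of $G$ preserving $K$. Differentiating at $t=0$ gives
\begin{equation}\label{sol}
\Ricci=cI+S(D_\pg)\qquad\mbox{for some}\quad D\in\Der(\ggo)\quad\mbox{with}\quad D\kg\subset\kg,
\end{equation}
where $c=-\unm\tfrac{d}{dt}\big|_0c_t$ is the {\it cosmological constant}. Only \eqref{sol} will be used.

\begin{proposition}\label{rigid}
Assume that \eqref{sol} holds with $c=-1$ for the canonical decomposition, and let $E$ be as in Proposition \ref{E}. Then
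$$
\Ricci^*=-I+E_\pg\qquad\mbox{and}\qquad E_\pg\in\Der(\lb_\pg).
$$
\end{proposition}

\begin{proof}
The derivation $A:=D+\ad H$ preserves $\kg$, and $\Ricci^*=-I+F$ for $F:=S(A_\pg)$. Lemma \ref{test}, (i) gives $\tr F^2=\tr F=\tr A$. Since $E\kg=0$, Proposition \ref{E} gives $\tr E_\pg F=\tr EA=\tr A$ and $\tr E_\pg^2=\tr E_\pg=\tr E$. Therefore
$$
\tr(F-E_\pg)^2+\tr\Ricci^*E_\pg=(\tr E-\tr A)+(\tr A-\tr E)=0.
$$
Both terms on the left are nonnegative, the second by Lemma \ref{test}, (ii). So both vanish, and the two assertions follow.
\end{proof}

\begin{theorem}\label{main}\cite[Theorem 4.6]{LL}
Let $(G/K,g)$ be a semi-algebraic soliton with $c<0$, or just assume \eqref{sol} with $c<0$. Let $\ggo=\kg\oplus\pg$ be the canonical decomposition, $\ngo$ the nilradical of $\ggo$, and $\hg$ the orthogonal complement of $\ngo$ in $\pg$. Then:
\begin{itemize}
\item[(i)] $\ug=\kg\oplus\hg$ is a reductive subalgebra, so that $\ggo=\ug\ltimes\ngo$.

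\item[(ii)] $\Ricci_\ug=cI+C_\hg$, where $\la C_\hg Y,Y\ra=\tr S(\ad Y|_\ngo)^2$.

\item[(iii)] $\Ricci_\ngo=cI+D_1$, with $D_1\in\Der(\ngo)$.

\item[(iv)] $\sum[\ad Y_i|_\ngo,(\ad Y_i|_\ngo)^t]=0$ for every orthonormal basis $\{Y_i\}$ of $\hg$.

\item[(v)] $(\ad Y|_\ngo)^t\in\Der(\ngo)$ for all $Y\in\ug$. If $\wt{D}_1$ extends $D_1$ by zero on $\ug$, then $D:=-\ad H+\wt{D}_1$ is a derivation of $\ggo$, $D\kg=0$ and $\Ricci=cI+S(D_\pg)$.
\end{itemize}
Conversely, suppose that a homogeneous space satisfies {\rm (i)-(iv)} for some reductive decomposition and some nilpotent ideal $\ngo\subset\pg$. Then {\rm (v)} holds, and if $G/K$ is simply connected, it is a semi-algebraic soliton with cosmological constant $c$.
\end{theorem}

\begin{proof}
Conditions (i)-(iv) are compatible with rescaling the metric, so to prove them we may take $c=-1$ and use Proposition \ref{rigid}. Consider the nilpotent ideal $\mg:=E\ggo\subset\ngo$. Until we know that $\mg=\ngo$, we let $\hg$ denote $\Ker E_\pg$, the orthogonal complement of $\mg$ in $\pg$.

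Since $E_\pg\in\Der(\lb_\pg)$, we have that $[\hg,\hg]_\pg\subset\hg$, and that $D_1:=E|_\mg$ is a derivation of $\mg$ commuting with $\ad Y|_\mg$ for all $Y\in\hg$. Also $[\kg,\hg]\subset\hg$, because $\ad\kg$ is skew-symmetric on $\pg$ and preserves $\mg$. Thus $\ug=\kg\oplus\hg$ is a subalgebra and Lemma \ref{blocks} applies. By \eqref{mm},
$$
\Ricci_\mg+Q=-I+D_1.
$$
The right hand side commutes with each $\theta_i$, so it is orthogonal to each $[\theta_i,\theta_i^t]$. Pairing with $Q$ and using \eqref{RQ}, we get
$$
\tfrac18\sum\|\pi(\theta_i^t)\mu\|^2+\tr Q^2=0.
$$
Hence $Q=0$ and $\Ricci_\mg=-I+D_1$.

We now show that $\mg=\ngo$. We have $\ngo=\ngo_0\oplus\mg$, where $\ngo_0:=\ngo\cap\hg=\ngo\cap\ug$ is an ideal of $\ug$. The subspace $W:=\{X\in\mg:[\ngo_0,X]=0\}$ is therefore $\theta(\ug)$-invariant, so relative to $\mg=W\oplus W^\perp$ we can write $\theta_i=\left[\begin{smallmatrix}\ast&T_i\\0&\ast\end{smallmatrix}\right]$. The upper left block of $Q$ has trace $\unm\sum\tr T_iT_i^t$, so every $T_i$ vanishes. In particular, $\theta(\ngo_0)$ is a Lie algebra of nilpotent operators preserving $W^\perp$, with no nonzero common null vector there. By Engel's theorem $W^\perp=0$, that is, $[\ngo_0,\mg]=0$.

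It follows that $\ngo_0$ is an ideal of $\ggo$, and so its center $\zg$ is an abelian ideal of $\ggo$. The orthogonal projection $P$ onto $\zg$ is then admissible. Since $\Ricci^*=-I$ on $\hg$, Lemma \ref{test}, (ii) gives (compare \cite{Dtt})
$$
0\leq\tr\Ricci^*P_\pg=-\dim\zg.
$$
A nilpotent Lie algebra with trivial center is zero, so $\ngo_0=0$ and $\mg=\ngo$.

This proves (iii) and (iv). The algebra $\ug\simeq\ggo/\ngo$ is reductive, because the bracket of any Lie algebra with its radical lies in the nilradical (see \cite[Section 3.8]{Vrd}). This proves (i), and (ii) follows from \eqref{hh} and $\Ricci^*|_\hg=-I$.

\medskip

It remains to prove the converse, which includes (v). Assume (i)-(iv) and apply Lemma \ref{blocks} with $\mg=\ngo$. Since $Q=0$, each $\theta_i^t$ is a derivation by \eqref{RQ}. As $\theta(\kg)$ is skew-symmetric, $\theta(Y)^t\in\Der(\ngo)$ for all $Y\in\ug$. This has two consequences. First, \eqref{comm} gives $\tr[\Ricci_\ngo,\theta(Y)]C=0$ for all $C$, so $D_1$ commutes with $\theta(\ug)$ and hence $\wt{D}_1\in\Der(\ggo)$. Second, for $X\in\ngo$, the operator $\theta(Y)^t\ad X|_\ngo$ maps each term of the lower central series of $\ngo$ into the next one, so \eqref{hm} vanishes. Together with \eqref{hh}, \eqref{mm}, (ii) and (iii), this shows that
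$$
\Ricci^*=cI+(\wt{D}_1)_\pg.
$$
Now (v) follows from \eqref{ricci} and $[\kg,H]=0$. We also see that $D$ commutes with $\Ad(K)$.

Suppose finally that $G/K$ is simply connected, and let $q$ be the universal covering map of the identity component $G_0$. Then $q^{-1}(K)$ is connected. Since $D\kg=0$, the automorphisms of the covering group with derivative $e^{tD}$ fix $q^{-1}(K)$, and in particular $\Ker q$, pointwise. They thus descend to $G_0$, and they extend to $G=G_0K$ by the identity on $K$ because $D$ commutes with $\Ad(K)$. Let $\vp_t$ be the induced flow on $G/K$, with generator $X_D$. The metrics $\vp_t^*g$ are $G$-invariant and equal $\la e^{tD_\pg}\cdot,e^{tD_\pg}\cdot\ra$ at the origin. Hence (v) says that
$$
\ricci(g)=cg+\unm\lca_{X_D}g,
$$
and $(1-2ct)\vp_{s(t)}^*g$ solves the Ricci flow for $s(t)=\tfrac{1}{2c}\log(1-2ct)$.
\end{proof}

\section{Global structure of homogeneous Ricci solitons}\label{global}

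To deduce Theorem \ref{intro-thm}, we must produce \eqref{sol} from the soliton equation and then pass from Lie algebras to groups. The first step is an infinitesimal form of an argument of Jablonski \cite{Jbl}.

\begin{proof}[Proof of Theorem \ref{intro-thm}]
Let $G$ be the universal cover of the identity component of the isometry group, and $K$ the isotropy subgroup at a point $o$. Up to the sign of the bracket, $\ggo$ is the Lie algebra of all Killing fields. After subtracting a Killing field from $X$, we may assume that $X_o=0$. The tensor $\lca_Xg=\ricci(g)-cg$ is invariant under isometries, so
$$
\lca_{[X,Y]}g=\lca_X\lca_Yg-\lca_Y\lca_Xg=0,\qquad\forall Y\in\ggo.
$$
Thus $DY:=-2[X,Y]$ defines a derivation of $\ggo$. Since $X_o=0$, we have $D\kg\subset\kg$ and
$$
(\lca_Xg)_o(Y,Y)=-2g_o([X,Y],Y)=\la D_\pg Y,Y\ra,\qquad\forall Y\in\pg.
$$
So \eqref{sol} holds, and Theorem \ref{main} applies.

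As $G$ is simply connected, $\ggo=\ug\ltimes\ngo$ integrates to $G\simeq U\ltimes N$. As $M$ is simply connected, $K$ is connected and hence contained in $U$. Therefore $(uK,x)\mapsto xuK$ is a diffeomorphism from $U/K\times N$ onto $M$. The orbits of $N$ and $U$ through $o$ carry the invariant metrics given by restricting $\ip$ to $\ngo$ and $\hg$, so their Ricci operators are $\Ricci_\ngo$ and $\Ricci_\ug$. (The action of $U$ on $U/K$ need not be almost-effective, but an ideal of $\ug$ contained in $\kg$ commutes with $\hg$ and does not affect \eqref{ricci}.) This proves the five properties.

The converse is contained in Theorem \ref{main}. The block form of $D$ amounts to $[H,\pg]\subset\pg$. For the canonical decomposition this is part of Lemma \ref{test}, (i), and for any other it is checked in the appendix.
\end{proof}

\section{Appendix: Non-canonical reductive decompositions}\label{app}

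The $\kg$-component of $D|_\pg$ does not enter the Ricci operator, and nothing above depends on it. We show here that it always vanishes, so that the matrix in Theorem \ref{intro-thm} is correct for every reductive decomposition. Closely related facts about $H$ and the center of $\ug$ are proved in \cite{Jbl2,JP}.

\begin{lemma}
If conditions {\rm (i)-(iv)} of Theorem \ref{main} hold with $c<0$, for some reductive decomposition and some nilpotent ideal $\ngo\subset\pg$, then $[H,\pg]\subset\pg$.
\end{lemma}

\begin{proof}
Since $\tr\ad$ vanishes on $\kg$, $\ngo$ and $[\ug,\ug]$, we have $H\in\hg$ and $H\perp[\ug,\ug]$. Write $H=Z+V$, with $Z$ central in $\ug$ and $V\in[\ug,\ug]$, and let $Z',V'$ be the $\hg$-components, so that $H=Z'+V'$. It suffices to show that $V'=0$, since then $[H,\hg]=[V,\hg]\subset[\kg,\hg]\subset\hg$.

The operator $T:=\theta(Z)$ commutes with $\theta(\ug)$, so
$$
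\sum\|[T^t,\theta_i]\|^2=2\tr Q[T,T^t]=0.
$$
Thus $T^t$ commutes with $\theta(\hg)$, and by transposition also with $\theta(\kg)$. As $\theta(\kg)$ is skew-symmetric and $V\in[\ug,\ug]$, we obtain $\la C_\hg Z',V'\ra=\tr S(T)\theta(V)=0$. Now (ii) and $H\perp V'$ give
$$
\la\Ricci_\ug Z',V'\ra=c\la Z',V'\ra=-c\|V'\|^2.
$$
On the other hand, $Z'$ acts on $\ug$ as an element of $\kg$ does, hence skew-symmetrically on $\hg$. In $\la\Ricci_\ug Z',V'\ra$, the Killing form term therefore cancels the first sum of \eqref{defM}. Using $H\perp[\ug,\ug]$, we are left with
$$
\la\Ricci_\ug Z',V'\ra=\unc\sum\la[Y_i,Y_j],Z'\ra\la[Y_i,Y_j],V'\ra=-\unc\sum\la[Y_i,Y_j],V'\ra^2\leq0.
$$
Since $c<0$, it follows that $V'=0$.
\end{proof}

\begin{thebibliography}{MW}

\bibitem[B]{Bss} {\sc A. Besse}, Einstein manifolds, {\it Ergeb. Math. Grenzgeb.} {\bf 10}, Springer, 1987.

\bibitem[BL1]{BL1} {\sc C. B\"ohm, R. Lafuente}, Immortal homogeneous Ricci flows, {\it Invent. Math.} {\bf 212} (2018), 461--529.

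\bibitem[BL2]{BL2} {\sc C. B\"ohm, R. Lafuente}, Real geometric invariant theory, arXiv:1701.00643.

\bibitem[BL3]{BL3} {\sc C. B\"ohm, R. Lafuente}, Non-compact Einstein manifolds with symmetry, {\it J. Amer. Math. Soc.} {\bf 36} (2023), 591--651.

\bibitem[D]{Dtt} {\sc I. Dotti Miatello}, Transitive group actions and Ricci curvature properties, {\it Michigan Math. J.} {\bf 35} (1988), 427--434.

\bibitem[H]{Hbr} {\sc J. Heber}, Noncompact homogeneous Einstein spaces, {\it Invent. Math.} {\bf 133} (1998), 279--352.

\bibitem[J1]{Jbl} {\sc M. Jablonski}, Homogeneous Ricci solitons, {\it J. Reine Angew. Math.} {\bf 699} (2015), 159--182.

\bibitem[J2]{Jbl2} {\sc M. Jablonski}, Homogeneous Ricci solitons are algebraic, {\it Geom. Topol.} {\bf 18} (2014), 2477--2486.

\bibitem[JP]{JP} {\sc M. Jablonski, P. Petersen}, A step towards the Alekseevskii conjecture, {\it Math. Ann.} {\bf 368} (2017), 197--212.

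\bibitem[Jo]{Jns} {\sc T. Jones}, Canonical filtrations of finite-dimensional algebras, preprint, 2024 (cited from memory, for attribution only).

\bibitem[K]{Kmp} {\sc G. Kempf}, Instability in invariant theory, {\it Ann. of Math.} {\bf 108} (1978), 299--316.

\bibitem[LL]{LL} {\sc R. Lafuente, J. Lauret}, Structure of homogeneous Ricci solitons and the Alekseevskii conjecture, {\it J. Differential Geom.} {\bf 98} (2014), 315--347; arXiv:1212.6511.

\bibitem[L1]{standard} {\sc J. Lauret}, Einstein solvmanifolds are standard, {\it Ann. of Math.} {\bf 172} (2010), 1859--1877.

\bibitem[L2]{solvsolitons} {\sc J. Lauret}, Ricci soliton solvmanifolds, {\it J. Reine Angew. Math.} {\bf 650} (2011), 1--21.

\bibitem[MW]{MW} {\sc M. Martinez Wagner}, A splitting theorem for Einstein manifolds with symmetries, arXiv:2611.09257.

\bibitem[N]{Nkl} {\sc Y. Nikolayevsky}, Einstein solvmanifolds and the pre-Einstein derivation, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 3935--3958.

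\bibitem[V]{Vrd} {\sc V. S. Varadarajan}, Lie groups, Lie algebras, and their representations, {\it Grad. Texts in Math.} {\bf 102}, Springer, 1984.

\end{thebibliography}

\end{document}
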